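\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{\indent\sc Theorem}[section]
\newtheorem{lemm}[theo]{\indent\sc Lemma}
\newtheorem{cor}[theo]{\indent\sc Corollary}
\newtheorem{prop}[theo]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\indent\sc Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\h}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\LM}{L^2(M)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[The quantum radial subalgebra is maximal amenable]{The radial subalgebra of a free orthogonal or quantum permutation group is maximal amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

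\begin{abstract}
The characters of the free orthogonal quantum group $O_N^+$ generate an abelian subalgebra of its von Neumann algebra, which Vergnioux and Wang showed to be maximal amenable for $N$ large enough.
By means of a one-sided approximative orthogonality property, we prove this for every $N\geqslant 3$, and also for the quantum permutation groups $S_N^+$ with $N\geqslant 5$.
Moreover, this subalgebra contains every amenable subalgebra with which it has diffuse intersection.
\end{abstract}

\maketitle

\section*{Introduction}

The first abelian maximal amenable subalgebra of a II$_1$ factor was found by Popa \cite{Popa}: it is the generator maximal abelian subalgebra (MASA) of a free group factor.
His tool was the approximative orthogonality property (AOP).
Cameron, Fang, Ravichandran and White \cite{CFRW} established this property for the radial MASA of a free group factor, and Brothier \cite{Brothier} did so for the cup subalgebra associated with a subfactor planar algebra.

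These subalgebras were later shown to be \textit{absorbing}, which means that they contain every amenable subalgebra with which they have diffuse intersection.
This is due to Houdayer \cite{Houdayer}, Wen \cite{Wen}, and Brothier and Wen \cite{BW} respectively.
Boutonnet and Carderi \cite{BC} and Ozawa \cite{Ozawa} developed another approach, in which central states replace central sequences.
See \cite{ACFI} for a recent application to hyperbolic groups.

We are concerned here with the free orthogonal quantum groups $O_N^+$ and the quantum permutation groups $S_N^+$ of Wang \cite{Wang95,Wang98}.
If $\G$ is one of them, its characters generate an abelian subalgebra $A$ of $M=L^\infty(\G)$, called the \textit{radial subalgebra}.
For $O_N^+$ with $N\geqslant 3$, Freslon and Vergnioux \cite{FV} proved that $A$ is a singular MASA.
Vergnioux and Wang \cite{VW} then proved that it is maximal amenable when $N$ is large enough.
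They verify the AOP in a quantum version of R\u adulescu's basis.
This basis is not orthogonal, and controlling it is what requires $N$ to be large.
The problem remained open for the other values of $N$.
To our knowledge, maximal amenability was not known for any $S_N^+$, and absorption was not known in either family.

We settle these questions.

\begin{theo}\label{main_theo}
Let $\G$ be one of the following compact quantum groups:
\begin{itemize}
\item[(O)] a free orthogonal quantum group of Kac type whose fundamental representation has dimension $N\geqslant 3$, for instance $O_N^+$;
\item[(A)] the quantum automorphism group of a finite dimensional C$^*$-algebra of dimension at least $5$ with its Markov trace, for instance $S_N^+$ with $N\geqslant 5$.
\end{itemize}
Then the radial subalgebra $A\subset L^\infty(\G)$ is maximal amenable.
More precisely, if $Q\subset L^\infty(\G)$ is an amenable von Neumann subalgebra and $Q\cap A$ is diffuse, then $Q\subset A$.
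\end{theo}

In particular, $A$ is a singular MASA in all these cases.
The bounds are optimal, since the von Neumann algebras of $O_2^+$ and $S_4^+$ are amenable and non abelian.
The Kac assumption in (O) is also necessary, since without it $A$ is not a MASA \cite{KW}.

Our strategy is taken from \cite{Brothier}, where the generator of the cup subalgebra acts by the real part of a shift.
A spectral estimate for this shift shows that almost central vectors have no mass on the words that start or end with a bounded number of cups.
The orthogonality is then checked on the other words.
We carry out the same two steps without choosing a basis.
The radial subalgebra acts by functions of $\ell+\ell^*$ for a natural operator $\ell$, and the defect $K=1-\ell\ell^*$ takes the place of the projections on words with few cups.
The first step follows from a positive commutator estimate, in the manner of Putnam and Kato \cite{Kato}.
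For the second step, we show that a vector almost killed by $K$ almost commutes with the Temperley--Lieb creation operators, and we conclude by rotating loops.
The only numerical input is that the loop parameter is larger than $2$.

\section{One-sided approximative orthogonality and absorption}\label{section_AOP}

Let $(M,tr)$ be a tracial von Neumann algebra acting on the left on $\LM$, and let $A\subset M$ be an abelian von Neumann subalgebra.
The next definition isolates the two steps described above.

\begin{defi}\label{defi_AOP}
We say that $A\subset M$ has the \textit{one-sided AOP} if there is a positive operator $R\in\B(\LM)$ with the following properties.
\begin{itemize}
\item[(i)] If $p_m\in A$ are projections with $tr(p_m)\to 0$, then $\Vert p_mRp_m\Vert\to 0$.
\item[(ii)] For every $b$ in a $\Vert\cdot\Vert_2$-dense subspace of $M\ominus A$ and every $\varepsilon>0$, there is $C>0$ such that
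$$|\langle b\xi,\eta\rangle|\leqslant\langle(\varepsilon+CR)\xi,\xi\rangle+\langle(\varepsilon+CR)\eta,\eta\rangle,\ \text{for all}\ \xi,\eta\in\LM.$$
\end{itemize}
\end{defi}

We exploit it with a central state, as in \cite{BC,Ozawa}.

\begin{theo}\label{theo_AOP}
Suppose that $A\subset M$ has the one-sided AOP.
If $Q\subset M$ is an amenable von Neumann subalgebra and $Q\cap A$ is diffuse, then $Q\subset A$.
\end{theo}

\begin{proof}
Since $Q$ is injective, the trace preserving conditional expectation $M\to Q$ extends to a unital completely positive map $\B(\LM)\to Q$, which is $Q$-bimodular.
Its composition with $tr$ is a $Q$-central state $\varphi$ on $\B(\LM)$ that extends $tr$.

Choose projections $p_1,\dots,p_m\in Q\cap A$ of trace $1/m$ with sum $1$.
By centrality,
$$\varphi(R)=\varphi\Big(\sum_i p_iRp_i\Big)\leqslant\max_i\Vert p_iRp_i\Vert.$$
Letting $m\to\infty$, we obtain $\varphi(R)=0$ from (i).

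Let $v\in Q$ be a unitary and let $b,\varepsilon,C$ be as in (ii).
Taking $\eta=v\xi$ gives the operator inequality
$$\operatorname{Re}(\zeta v^*b)\leqslant 2\varepsilon+CR+Cv^*Rv,\ \text{for all scalars}\ |\zeta|=1.$$
We have $\varphi(v^*Rv)=\varphi(R)=0$, hence $|tr(v^*b)|\leqslant 2\varepsilon$.
It follows that $v$ is orthogonal to $M\ominus A$, that is, $v\in A$.
\end{proof}

\section{The radial subalgebra}

\subsection{A path model for the representations}\label{section_paths}

We describe both families with one weighted graph.
It has a finite set of vertices with a base point $o$, and a finite set of oriented edges.
An edge $e$ has a source $s(e)$, a target $t(e)$ and a reverse $\bar e$, with $s(\bar e)=t(e)$ and $\bar{\bar e}=e$.
Each vertex $v$ has a weight $\mu(v)>0$, with $\mu(o)=1$, and each edge has a real weight $w_e$, so that
\begin{equation}\label{equa_weights}
w_e^2=\frac{\mu(t(e))}{\mu(s(e))}\qquad\text{and}\qquad\sum_{s(e)=v}w_e^2=\delta\ \text{ for every vertex } v,
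\end{equation}
for a constant $\delta>2$.
In particular $w_{\bar e}^2=w_e^{-2}$.

A path is a word $e_1\cdots e_n$ with $t(e_j)=s(e_{j+1})$.
Let $\cL_n$ be the Hilbert space whose orthonormal basis is the set of paths of length $n$ ending at $o$, with $\cL_0=\C$.
Let $p_v$ be the projection on the paths starting at $v$.
Let $L_e:\cL_n\to\cL_{n+1}$ put $e$ in front of the paths starting at $t(e)$ and kill the other paths.
A \textit{cup map} $\cL_n\to\cL_{n+2}$ inserts the sum $\sum_{s(e)=v}w_e\,e\bar e$ at a fixed position of a path, where $v$ is the vertex found at that position.
We write $F_n\subset\cL_n$ for the orthogonal complement of the ranges of all cup maps, and $P_n$ for the projection on $F_n$.
This is the Jones--Wenzl projection. It commutes with the $p_v$.

\textit{Case} (O).
There is one vertex, there are $N$ edges, and $\delta=N$.
For $O_N^+$ we take $\bar e=e$ and $w_e=1$.
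The only other free orthogonal quantum group of Kac type is the symplectic one, for which $\bar e\neq e$ and $w_{\bar e}=-w_e=\pm1$.
The fundamental representation $u$ acts on $H=\cL_1$ and fixes the vector $\sum_e w_e\,e\otimes\bar e$.
We put $k=1$.

\textit{Case} (A).
Write the algebra as $B=\bigoplus_jM_{n_j}(\C)$ and put $\delta=\sqrt{\dim B}$.
The Markov trace is $\psi=\delta^{-2}\sum_jn_j\Tr_{n_j}$.
The vertices are $o$ and one vertex $v_j$ for each summand, with $\mu(v_j)=n_j/\delta$.
There are $n_j$ edges from $o$ to $v_j$, together with their reverses, and all the $w_e$ are positive.
The fundamental representation $u$ acts on $H=L^2(B,\psi)$.
We identify $H$ with $\cL_2$ by sending the normalized matrix unit $\delta n_j^{-1/2}E^j_{ef}$ to the path $e\bar f$.
Then the cup map at $o$ is $\delta^{1/2}$ times the unit of $B$, and the cup map in the middle of $\cL_2$ is $\delta^{-1/2}$ times the adjoint of the multiplication.
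We put $k=2$.

In both cases $\cL_{kn}=H^{\otimes n}$, and the cup maps between these spaces are intertwiners.
We use the following theorem of Banica \cite{Banica96,Banica99}:
the subspaces $F_n$, for $n\in k\N$, carry pairwise inequivalent irreducible representations $u^n$ of $\G$, these are all the irreducible representations, and they obey the fusion rules of $SU(2)$ in case (O) and of $SO(3)$ in case (A).

Let $q\in(0,1)$ be such that $q+q^{-1}=\delta$.
Define
$$c_0=0,\qquad c_{n+1}=\frac1{\delta-c_n},\qquad d_0=1,\qquad d_{n+1}=\frac{d_n}{c_{n+1}}.$$
The sequence $(c_n)_n$ increases to $q$.
On $F=\bigoplus_{n\geqslant0}F_n$, consider the creation operators
$$S_e\xi=P_{n+1}L_e\xi,\qquad\xi\in F_n.$$
They are contractions, and $S_e=p_{s(e)}S_ep_{t(e)}$.
The next relations are a form of Wenzl's recursion \cite{Wenzl}; in case (O) they appear in \cite{HN}.

\begin{lemm}\label{lem_relations}
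The following identities hold on $F_n$:
\begin{align}
&\textstyle\sum_eS_eS_e^*=1\quad\text{if }n\geqslant1,\label{equa_R1}\\
&S_e^*S_f=\mathbf 1_{e=f}\,p_{t(e)}-c_nw_ew_f\,S_{\bar e}S_{\bar f}^*,\label{equa_R2}\\
&\textstyle c_{n+1}\sum_ew_e^{-2}S_e^*S_e=1.\label{equa_R3}
\end{align}
Moreover, for $n\geqslant1$, the inclusion $V_+$ of $F_{n+1}$ and the map
$$V_-=c_n^{1/2}\sum_ew_eL_eS_{\bar e}\ \text{ on } F_{n-1}$$
are isometries into $\bigoplus_eL_eF_n$, and $V_+V_+^*+V_-V_-^*=1$ on this space.
\end{lemm}

\begin{proof}
The space $\bigoplus_eL_eF_n$ is the orthogonal complement in $\cL_{n+1}$ of the ranges of all the cup maps except the leftmost one, which is $\sum_ew_eL_eL_{\bar e}$.
So it contains $F_{n+1}$.
Hence $S_e^*$ is the restriction of $L_e^*$ to $F$, and \eqref{equa_R1} follows from $\sum_eL_eL_e^*=1$.

For a given $n$, the identities \eqref{equa_weights}, \eqref{equa_R1} and \eqref{equa_R2} give $\sum_ew_e^{-2}S_e^*S_e=\delta-c_n$, which is \eqref{equa_R3}.
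We prove the other assertions by induction.
For $n=0$, \eqref{equa_R2} holds because $F_1=\cL_1$.
Let $n\geqslant1$.
By \eqref{equa_R3} on $F_{n-1}$, the map $V_-$ is an isometry.
On $\bigoplus_eL_eF_n$, the adjoint of the leftmost cup map is $c_n^{-1/2}V_-^*$, so its kernel $F_{n+1}$ is the orthogonal complement of the range of $V_-$.
Thus $P_{n+1}=1-V_-V_-^*$ on that space.
Since $L_e^*V_-=c_n^{1/2}w_eS_{\bar e}$, multiplying by $L_e^*$ on the left and by $L_f$ on the right gives \eqref{equa_R2}.
\end{proof}

Put $D=\sum_v\mu(v)p_v$, and $\tau_n(x)=d_n^{-1}\Tr(Dx)$ for $x\in\B(F_n)$.
We have $DS_e=\mu(s(e))S_e$ and $S_eD=\mu(t(e))S_e$.
Therefore
\begin{equation}\label{equa_trace}
\tau_n(S_ez)=c_nw_e^{-2}\,\tau_{n-1}(zS_e),\ \text{for all}\ z:F_n\to F_{n-1}.
\end{equation}
Together with \eqref{equa_R1} and \eqref{equa_R3}, this shows that $\tau_n(1)=1$ for all $n$.
Let $\cB_n\subset\B(F_n)$ be the commutant of the $p_v$, and let $1_n$ be its unit.
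Then $\tau_n$ is a faithful tracial state on $\cB_n$.
If $n\in k\N$, all paths of length $n$ start at $o$, so $\cB_n=\B(F_n)$ and $\tau_n$ is its normalized trace.

\subsection{The action of the radial subalgebra}

Let $M=L^\infty(\G)$, let $tr$ be the Haar state, which is a trace, and let $\Pol(\G)\subset M$ be the algebra generated by the coefficients of $u$.
The radial subalgebra $A$ is generated by the character of $u$, and the irreducible characters form an orthonormal basis of $L^2(A)$.

For $n\in k\N$ and $x\in\B(F_n)$, put $u^n(x)=(\Tr\otimes\mathrm{id})((x\otimes1)u^n)$.
We use the same notation for the other representations.
By the Schur orthogonality relations, the maps $x\mapsto u^n(x)$ give an identification
$$\LM=\bigoplus_{n\in k\N}L^2(\cB_n,\tau_n)\ \subset\ \h:=\bigoplus_{n\geqslant0}L^2(\cB_n,\tau_n),$$
in which $1_n$ is the character of $u^n$.
A vector of $L^2(\cB_n,\tau_n)$ is said to have \textit{level} $n$.

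Define an operator $\ell$ on $\h$ that raises the level by one.
We also record its adjoint, which is computed with \eqref{equa_trace}:
$$\ell(x)=\sum_eS_exS_e^*,\qquad\ell^*(x)=c_n\sum_ew_e^{-2}S_e^*xS_e,\qquad x\in\cB_n.$$
The map $\ell:\cB_n\to\cB_{n+1}$ and its adjoint are unital and completely positive.
Hence they preserve the traces, and $\Vert\ell\Vert\leqslant1$ by the Kadison--Schwarz inequality.

For edges $e,f$ and $x\in\B(F_n)$, put
\begin{equation}\label{equa_T}
T_{e,f}(x)=S_exS_f^*+c_nw_ew_f\,S_{\bar e}^*xS_{\bar f}\ \in\ \B(F_{n+1})\oplus\B(F_{n-1}).
\end{equation}

\begin{prop}\label{prop_action}
The coefficients of $u$ in the basis of paths act on $\LM$ by the operators $T_{e,f}$ in case \textup{(O)}, and by the operators $T_{e_1,f_1}T_{e_2,f_2}$ in case \textup{(A)}.
The character of $u$ acts by the restriction of $(\ell+\ell^*)^k$.
\end{prop}

\begin{proof}
Let $y\in\B(H)$ and $x\in\B(F_n)$, with $n\in k\N$.
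If $V_i:F_{m_i}\to H\otimes F_n$ are isometric intertwiners such that $\sum_iV_iV_i^*=1$, then
$$u(y)u^n(x)=\sum_iu^{m_i}\big(V_i^*(y\otimes x)V_i\big).$$
Observe that the two terms of \eqref{equa_T} are $V_+^*(L_exL_f^*)V_+$ and $V_-^*(L_exL_f^*)V_-$, where $V_-$ is omitted if $n=0$.

In case (O), we take $V_+$ and $V_-$ as the $V_i$.
If $y$ is a matrix unit, then $y\otimes x=L_exL_f^*$, and we obtain $T_{e,f}(x)$.

In case (A), we apply Lemma \ref{lem_relations} twice and take the isometries $(1\otimes V_\pm)V_\pm$, with independent signs, where $1\otimes V=\sum_eL_eVL_e^*$.
They are intertwiners, because they are composed of cup maps and of projections on orthogonal complements of ranges of cup maps.
If $y$ is a matrix unit, then $y\otimes x=L_{e_1}L_{e_2}xL_{f_2}^*L_{f_1}^*$, and we obtain $T_{e_1,f_1}T_{e_2,f_2}(x)$.

Finally, $\sum_eT_{e,e}=\ell+\ell^*$ on $\h$, and $T_{e_1,e_1}T_{e_2,e_2}=0$ unless $e_1e_2$ is a path.
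This gives the last assertion.
\end{proof}

\subsection{Basic facts on the operator $\ell$}

Put $K=1-\ell\ell^*\in\B(\h)$.
This operator is positive and preserves the levels.

\begin{lemm}\label{lem_oscillator}
On the level $n$ we have $1-\ell^*\ell=c_nc_{n+1}K$.
\end{lemm}

\begin{proof}
Both sides vanish if $n=0$.
Let $n\geqslant1$ and $x\in\cB_n$.
We have
$$\ell^*\ell(x)=c_{n+1}\sum_{e,f}w_e^{-2}(S_e^*S_f)\,x\,(S_f^*S_e).$$
Expand the two brackets with \eqref{equa_R2}, and recall that $x$ commutes with the $p_v$.
The product of the two projection terms contributes $\delta x$ to the sum, by \eqref{equa_weights}.
Each of the two mixed terms contributes $-c_nx$, by \eqref{equa_R1}.
The remaining term is
$$c_n^2\sum_{e,f}w_f^2\,S_{\bar e}S_{\bar f}^*xS_{\bar f}S_{\bar e}^*=c_n\,\ell\ell^*(x).$$
So $\ell^*\ell=c_{n+1}(\delta-c_n)-c_nc_{n+1}(1-\ell\ell^*)$, and $c_{n+1}(\delta-c_n)=1$.
\end{proof}

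\begin{cor}\label{cor_escape}
If $p_m\in A$ are projections with $tr(p_m)\to0$, then $\Vert p_mKp_m\Vert\to0$ in $\B(\LM)$.
\end{cor}

\begin{proof}
Put $X=\ell+\ell^*$.
By Lemma \ref{lem_oscillator},
$$[X,\ell]=\ell^*\ell-\ell\ell^*\geqslant(1-q^2)K.$$
Let $J$ be an interval with midpoint $a$ and length $|J|$, and let $p=\mathbf 1_J(X)$.
Since $\Vert(X-a)p\Vert\leqslant|J|/2$, we have $\Vert p[X-a,\ell]p\Vert\leqslant|J|$.
Hence
\begin{equation}\label{equa_smooth}
\Vert K^{1/2}\mathbf 1_J(X)K^{1/2}\Vert=\Vert\mathbf 1_J(X)K\mathbf 1_J(X)\Vert\leqslant\frac{|J|}{1-q^2}.
\end{equation}
The left hand side is increasing and countably subadditive in $J$.
So \eqref{equa_smooth} holds for every Borel set $J$, with $|J|$ its Lebesgue measure.

By Proposition \ref{prop_action}, $p_m$ is the restriction to $\LM$ of $\mathbf 1_{J_m}(X)$ for a Borel set $J_m\subset[-2,2]$.
On the orthonormal vectors $1_n$, the operator $\ell$ is the unilateral shift and $\ell^*$ is the backward shift.
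So the spectral measure of $X$ at $1_0$ is the semicircular law $\nu$, and $\nu(J_m)=tr(p_m)\to0$.
Since $\nu$ is equivalent to the Lebesgue measure on $[-2,2]$, we get $|J_m|\to0$, and \eqref{equa_smooth} applies.
\end{proof}

The next lemma describes the vectors on which $K$ is small.

\begin{lemm}\label{lem_commute}
Let $n\geqslant1$, $x\in\cB_n$ and $z=\ell^*(x)$.
Then
$$\langle Kx^*,x^*\rangle=\langle Kx,x\rangle=c_n\sum_ew_e^{-2}\,\tau_{n-1}\big((xS_e-S_ez)^*(xS_e-S_ez)\big).$$
Furthermore, $c_{n-1}c_n\Vert Kz\Vert\leqslant\Vert Kx\Vert$ for the norm of $\h$.
\end{lemm}

\begin{proof}
We have $\langle Kx,x\rangle=\tau_n(x^*x)-\tau_{n-1}(z^*z)$.
This is unchanged if $x$ is replaced by $x^*$, since $\tau_n$ and $\tau_{n-1}$ are traces.
By \eqref{equa_R3} and the formula for $\ell^*$,
$$c_n\sum_ew_e^{-2}(xS_e-S_ez)^*(xS_e-S_ez)=\ell^*(x^*x)-z^*z.$$
Applying $\tau_{n-1}$ gives the second equality.
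Finally, Lemma \ref{lem_oscillator} gives $c_{n-1}c_nKz=(1-\ell^*\ell)\ell^*x=\ell^*Kx$.
\end{proof}

\subsection{Rotation of loops}

Let $\cW\subset\B(F)$ be the algebra generated by the operators $S_e$, $S_e^*$ and $p_v$, to which we give the degrees $1$, $-1$ and $0$.
Let $\cW_0$ be its part of degree zero.
Let $\cJ$ be the ideal of the elements of $\cW$ whose restrictions to $F_n$ tend to $0$ in norm.
Modulo $\cJ$, the relations \eqref{equa_R1}, \eqref{equa_R2} and \eqref{equa_R3} hold with $q$ in place of $c_n$ and $c_{n+1}$.

\begin{lemm}\label{lem_rotation}
Let $(\sigma_j)_{j\geqslant0}$ be linear forms on $\cW_0$ that vanish on $\cW_0\cap\cJ$, and such that $\sup_j|\sigma_j(z)|<\infty$ for each $z\in\cW_0$.
Suppose that for all $j\geqslant0$ we have $\sigma_j(p_o)=0$ and
\begin{equation}\label{equa_KMS}
\sigma_j(S_ez)=qw_e^{-2}\,\sigma_{j+1}(zS_e),\ \text{for all edges $e$ and all $z\in\cW$ of degree $-1$}.
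\end{equation}
Then $\sigma_j=0$ for all $j$.
\end{lemm}

\begin{proof}
We show by induction on $r$ that the $\sigma_j$ vanish on the words of degree zero that contain $2r$ letters $S_e$ or $S_e^*$.

For $r=0$, only the vertices $v\neq o$ of case (A) need an argument.
By \eqref{equa_KMS} and \eqref{equa_R2}, every edge $e$ satisfies
$$\sigma_j(S_eS_e^*)=qw_e^{-2}\sigma_{j+1}(p_{t(e)})-q^2\sigma_{j+1}(S_{\bar e}S_{\bar e}^*).$$
Suppose that $s(e)=v$, so that $t(e)=o$.
Using this formula for $e$ and then for $\bar e$, we get
$$\sigma_j(S_eS_e^*)=-q^3w_e^2\,\sigma_{j+2}(p_v)+q^4\sigma_{j+2}(S_eS_e^*).$$
We sum over these edges.
Since $q\delta=1+q^2$, the result is $\sigma_j(p_v)=-q^2\sigma_{j+2}(p_v)$.
The sequence $(\sigma_j(p_v))_j$ is bounded and $q<1$, so it is zero.

Let $r\geqslant1$.
Modulo $\cJ$ and shorter words, the relation \eqref{equa_R2} reads
\begin{equation}\label{equa_swap}
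S_{\bar f}^*S_e\equiv-q\,w_{\bar f}w_e\,S_fS_{\bar e}^*.
\end{equation}
By the induction hypothesis, it is therefore enough to consider the words
$$z_\gamma=S_{e_1}\cdots S_{e_r}S_{\bar e_{r+1}}^*\cdots S_{\bar e_{2r}}^*,\qquad\gamma=e_1\cdots e_{2r}.$$
By \eqref{equa_KMS},
$$\sigma_j(z_\gamma)=qw_{e_1}^{-2}\,\sigma_{j+1}\big(S_{e_2}\cdots S_{e_r}S_{\bar e_{r+1}}^*\cdots S_{\bar e_{2r}}^*S_{e_1}\big).$$
If $\gamma$ is not a closed path, then one of the two words in this equality is zero.
So assume that $\gamma$ is a closed path, and let $\gamma'=e_2\cdots e_{2r}e_1$ be its rotation.
We apply \eqref{equa_swap} $r$ times, starting from the right end.
This turns the last word into a multiple of $z_{\gamma'}$.
Each application brings a coefficient of modulus $q|w_e|/|w_f|$, and the product of these moduli telescopes to $q^r|w_{e_1}|/|w_{e_{r+1}}|$.
Thus
$$|\sigma_j(z_\gamma)|=q^{r+1}\,|w_{e_1}w_{e_{r+1}}|^{-1}\,|\sigma_{j+1}(z_{\gamma'})|.$$
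By \eqref{equa_weights}, the product of the $w_e^2$ along a closed path is $1$.
After $2r$ rotations we therefore obtain
$$|\sigma_j(z_\gamma)|=q^{2r(r+1)}\,|\sigma_{j+2r}(z_\gamma)|.$$
Boundedness again forces $\sigma_j(z_\gamma)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main_theo}}

We begin with the orthogonality of homogeneous vectors.

\begin{prop}\label{prop_orthogonality}
Let $b\in\Pol(\G)$ be orthogonal to $A$.
Let $x_m$ and $y_m$ be unit vectors of $\LM$, of levels $n_m\to\infty$ and $n_m'\to\infty$, such that $\langle Kx_m,x_m\rangle\to0$ and $\langle Ky_m,y_m\rangle\to0$.
Then $\langle bx_m,y_m\rangle\to0$.
\end{prop}

\begin{proof}
It is enough to prove the convergence along an arbitrary free ultrafilter, and all limits below are taken along it.
Since $b$ changes the level by a bounded amount, we may assume that $n_m'-n_m$ is constant.
We drop the index $m$ and put $n_0=\min(n,n')$.

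All the levels $r$ that occur below are at a fixed distance from $n$.
For an operator $z$ between two of the corresponding spaces $F_r$, put
$$\Vert z\Vert_2=\big(d_n^{-1}\Tr(z^*z)\big)^{1/2}\quad\text{and}\quad\Vert z\Vert_1=d_n^{-1}\Tr|z|.$$
The ratios $d_r/d_n$ and the weights $\mu(v)$ are bounded above and below.
So these norms are equivalent to the ones given by $\tau_r$, with constants that do not depend on $m$.

For $r\leqslant n$, put $x^{(r)}=(\ell^*)^{n-r}(x)\in\cB_r$.
Define $y^{(r)}$ in the same way for $r\leqslant n'$.
Iterating the last assertion of Lemma \ref{lem_commute} shows that $Kx^{(r)}\to0$.
The first assertion, applied to $x^{(r)}$ and to its adjoint, then gives
\begin{equation}\label{equa_almost}
\Vert x^{(r)}S_e-S_ex^{(r-1)}\Vert_2\to0\quad\text{and}\quad\Vert S_e^*x^{(r)}-x^{(r-1)}S_e^*\Vert_2\to0.
\end{equation}
The same holds for $y$.

For $r\leqslant n_0$, put $h_r=(y^{(r)})^*x^{(r)}\in\cB_r$.
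The linear form $z\mapsto\tau_r(h_rz)$ on $\B(F_r)$ has norm at most $1$.
By \eqref{equa_almost} and the Cauchy--Schwarz inequality,
\begin{equation}\label{equa_h}
\Vert h_rS_e-S_eh_{r-1}\Vert_1\to0.
\end{equation}
Let $\lambda=\lim\tau_{n_0}(h_{n_0})$.
We claim that
\begin{equation}\label{equa_claim}
\sigma_j(z):=\lim\tau_{n_0-j}\big((h_{n_0-j}-\lambda)z\big)=0,\ \text{for all}\ z\in\cW_0\ \text{and}\ j\geqslant0.
\end{equation}
The forms $\sigma_j$ have norm at most $2$ and vanish on $\cW_0\cap\cJ$.
They satisfy \eqref{equa_KMS}, by \eqref{equa_h} and \eqref{equa_trace}.
Taking $z=S_e^*$ in \eqref{equa_KMS} and summing over $e$ gives $\sigma_j(1)=\sigma_{j+1}(1)$.
Hence $\sigma_j(1)=\sigma_0(1)=0$.
On $F_{n_0-j}$, the projection $p_o$ is $1$ if $k$ divides $j$ and is $0$ otherwise.
So $\sigma_j(p_o)=0$ for all $j$, and the claim follows from Lemma \ref{lem_rotation}.

By Proposition \ref{prop_action}, the component of $b$ from the level $n$ to the level $n'$ is a finite linear combination of maps $x\mapsto\alpha x\beta^*$.
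Here $\alpha$ and $\beta$ are words of $\cW$ of degree $n'-n$ that do not depend on $m$, and the coefficients are bounded in $m$.
By \eqref{equa_R2}, and since $p_v=\sum_{s(e)=v}S_eS_e^*$ on $F_r$ for $r\geqslant1$, we may assume that $\alpha=\alpha_+\alpha_-$, where $\alpha_+$ is a product of operators $S_e$ and $\alpha_-$ is a product of operators $S_e^*$.

Fix such a term, and let $r\leqslant n_0$ be such that $\alpha_-$ maps $F_n$ to $F_r$.
Repeated use of \eqref{equa_trace} provides a constant $\kappa$, bounded in $m$, such that
$$\tau_{n'}(\alpha_+z)=\kappa\,\tau_r(z\alpha_+),\ \text{for all}\ z:F_{n'}\to F_r.$$
Write $\approx$ between two scalars whose difference tends to $0$.
By \eqref{equa_almost} and \eqref{equa_claim},
\begin{align*}
\langle\alpha x\beta^*,y\rangle&=\tau_{n'}(y^*\alpha_+\alpha_-x\beta^*)\approx\tau_{n'}(\alpha_+h_r\alpha_-\beta^*)=\kappa\,\tau_r(h_r\,\alpha_-\beta^*\alpha_+)\\
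&\approx\lambda\kappa\,\tau_r(\alpha_-\beta^*\alpha_+)=\lambda\,\tau_{n'}(\alpha\beta^*)=\lambda\,\langle\alpha1_n\beta^*,1_{n'}\rangle.
\end{align*}
Adding up the terms, we get
$$\langle bx,y\rangle\approx\lambda\,\langle b1_n,1_{n'}\rangle.$$
The vectors $1_n$ and $1_{n'}$ are characters, so they belong to $A$.
Since $b$ is orthogonal to $A$, the right hand side is zero.
\end{proof}

By Theorem \ref{theo_AOP}, it remains to verify the one-sided AOP.
Let $K_0\in\B(\LM)$ act on the level $n$ as the scalar $2^{-n}$.
This operator is compact, since each level has finite dimension.
We put
$$R=K|_{\LM}+K_0.$$

Let $p_m\in A$ be projections with $tr(p_m)\to0$.
They tend to $0$ strongly, so $\Vert p_mK_0p_m\Vert\to0$.
Together with Corollary \ref{cor_escape}, this proves condition (i) of Definition \ref{defi_AOP}.

The elements of $\Pol(\G)$ that are orthogonal to $A$ are $\Vert\cdot\Vert_2$-dense in $M\ominus A$, because $L^2(A)$ is spanned by the vectors $1_n$ with $n\in k\N$.
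Fix such an element $b$, and fix $\varepsilon>0$.
There is $\theta>0$ such that $|\langle bx,y\rangle|\leqslant\varepsilon$ whenever $x$ and $y$ are homogeneous unit vectors with $\Vert R^{1/2}x\Vert\leqslant\theta$ and $\Vert R^{1/2}y\Vert\leqslant\theta$.
Otherwise we would obtain sequences that contradict Proposition \ref{prop_orthogonality}; their levels would tend to infinity because of the term $K_0$.
Hence, for all homogeneous vectors $x,y\in\LM$,
\begin{align*}
|\langle bx,y\rangle|&\leqslant\varepsilon\Vert x\Vert\,\Vert y\Vert+\frac{\Vert b\Vert}{\theta}\big(\Vert R^{1/2}x\Vert\,\Vert y\Vert+\Vert x\Vert\,\Vert R^{1/2}y\Vert\big)\\
&\leqslant\langle(\varepsilon+CR)x,x\rangle+\langle(\varepsilon+CR)y,y\rangle,
\end{align*}
where $\Vert b\Vert$ is the operator norm and $C=\Vert b\Vert^2/(2\varepsilon\theta^2)$.

Choose an integer $d$ such that $b$ changes the level by at most $d$.
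Decompose $\xi,\eta\in\LM$ into their homogeneous components, and sum the last inequality over the pairs of levels at distance at most $d$.
Since $R$ preserves the levels, we obtain
$$|\langle b\xi,\eta\rangle|\leqslant(2d+1)\big(\langle(\varepsilon+CR)\xi,\xi\rangle+\langle(\varepsilon+CR)\eta,\eta\rangle\big).$$
The integer $d$ does not depend on $\varepsilon$, so condition (ii) holds.

Thus $A$ contains every amenable von Neumann subalgebra with which it has diffuse intersection.
The distribution of the character of $u$ is the image of the semicircular law under $t\mapsto t^k$, so $A$ is diffuse.
In particular, $A$ is maximal amenable. \qed

\end{document}
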